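\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{opl}{The Opening Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\hW}{\widehat W}
\newcommand{\KS}{K_{\mathcal S}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title[Gluing renormalizable and parabolic polynomials]{Gluing renormalizable and parabolic polynomials along the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two polynomials with finite super-attracting fixed points of the same local degree can be joined along the boundaries of their immediate basins. Wu and Zhang realized this gluing by a rational map when both polynomials are non-renormalizable and have no indifferent cycles. We remove both assumptions, except when a parabolic point is glued to a small Julia set of degree at least three that contains an irrationally indifferent cycle. In particular the gluing exists for all pairs without irrationally indifferent cycles, for all pairs without parabolic points on the two boundaries, and for all cubic pairs.
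\end{abstract}

\maketitle

\section{Introduction}

Mating, tuning and intertwining each make one dynamical system out of two. In each case the topological construction is easy, and the problem is to realize it by a holomorphic map. This paper treats a construction of the same kind, introduced by Zhang \cite{Z}, in which two polynomials are joined along the boundaries of two bounded Fatou components.

\subsection{Statement of the main result}
For $d>d_0\ge2$, let $\mathcal P_{d,d_0}$ be the set of polynomials $f$ of degree $d$ with connected Julia set which fix $0$ with local degree $d_0$ and satisfy the \emph{independence condition}: no other critical orbit enters the immediate basin $D_f$ of $0$.

We use the following results of Roesch and Yin \cite{RY}. The boundary $\Gamma_f$ of $D_f$ is a Jordan curve. The filled Julia set is the disjoint union of $D_f$ and of connected \emph{limbs} $\ell_f(x)\ni x$, $x\in\Gamma_f$. A limb is a single point unless it contains a critical point or is eventually mapped to a limb that does.

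Fix a parametrization $\gamma_f:\mathbb R/\mathbb Z\to\Gamma_f$ by internal angles, so that $f(\gamma_f(\theta))=\gamma_f(d_0\theta)$, and put
$$L_f=\hC\setminus\bigcup_{n\ge0}f^{-n}(D_f).$$

\begin{defi}\label{dg}
A \emph{geometric gluing} of $f\in\mathcal P_{d_1,d_0}$ and $g\in\mathcal P_{d_2,d_0}$ is a rational map $G$ of degree $d_1+d_2-d_0$ with two embeddings $\phi:L_f\to\hC$ and $\psi:L_g\to\hC$, conformal in the interior, such that
$$\phi\circ f=G\circ\phi,\qquad \psi\circ g=G\circ\psi,\qquad \phi(\infty)=\infty,\qquad\psi(\infty)=0,$$
and such that $\phi(z)=\psi(w)$ exactly when $(z,w)=(\gamma_f(\theta),\gamma_g(-\theta))$ for some $\theta$.
\end{defi}

Such a map is a geometric gluing in the sense of Wu and Zhang \cite{WZ}. We require in addition that all Fatou components outside the basins of $0$ are kept, so that parabolic points stay parabolic.

Geometric gluings exist for post-critically finite pairs \cite{Z}; see also \cite{W}. Wu and Zhang \cite{WZ} proved existence, uniqueness and continuity when $f$ and $g$ have no indifferent cycles and no renormalizable critical point in the Julia set. They proposed to extend the gluing to $\mathcal P_{d_1,d_0}\times\mathcal P_{d_2,d_0}$, and singled out as open the case where a non-locally connected small Julia set is glued to a parabolic point.

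Let $x\in\Gamma_f$ have period $p$. The \emph{small Julia set} $K_f(x)$ is the component containing $x$ of
$$\{z:\ f^n(z)\in\ell_f(f^n(x))\text{ for all }n\ge0\}.$$
It is either $\{x\}$ or the filled Julia set of a polynomial-like restriction of $f^p$ (Lemma~\ref{puz}). In the second case straightening gives a polynomial $P$, and $x$ becomes the landing point $\beta$ of a fixed ray. A \emph{cut} for $P$ is a finite union of closed rational rays and of hyperbolic geodesics which lie in bounded attracting or parabolic basins and join landing points of such rays.

\begin{defi}
The pair $(P,\beta)$ is \emph{tame} if at least one of the following holds.
\begin{itemize}
\item[(T1)] Every other point of the filled Julia set is separated from $\beta$ by a cut.
\item[(T2)] Some punctured neighborhood of $\beta$ meets no critical orbit lying in the Julia set.
\end{itemize}
We call $K_f(x)$ tame if it is a point or if $(P,\beta)$ is tame.
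\end{defi}

A small Julia set is tame if it contains no irrationally indifferent cycle, and also if it has degree two (Lemma~\ref{tame}).

\begin{main}
Let $d_1,d_2>d_0\ge2$ and $(f,g)\in\mathcal P_{d_1,d_0}\times\mathcal P_{d_2,d_0}$. Assume that whenever one of the points $\gamma_f(\theta)$, $\gamma_g(-\theta)$ is parabolic periodic, the small Julia set at the other is tame. Then $f$ and $g$ have a geometric gluing. In particular this is so in each of the following cases:
\begin{enumerate}
\item neither $f$ nor $g$ has an irrationally indifferent cycle;
\item neither $\Gamma_f$ nor $\Gamma_g$ contains a parabolic point;
\item $d_1=d_2=d_0+1$.
\end{enumerate}
\end{main}

Nothing is assumed about renormalization or local connectivity, and Siegel and Cremer cycles are allowed in (2) and (3).

The theorem falls short of all pairs in one configuration: a parabolic point faces a small Julia set which has degree at least three, contains an irrationally indifferent cycle, and violates both (T1) and (T2). We do not know whether such small Julia sets exist.

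Only the existence statement of \cite{WZ} is extended here. Continuity fails at some parabolic pairs \cite[\S1.2]{WZ}. Uniqueness for all cubic pairs would exclude invariant line fields for quadratic polynomials, since a line field on a small Julia set deforms $G$ through gluings of the same pair.

\subsection{Examples of the gluing}
By case (3), any two members of the family $f_\alpha(z)=z^3+\frac32\alpha z^2$ that belong to $\mathcal P_{3,2}$ can be glued. For instance, $f=f_{4i/3}$ has a parabolic fixed point on $\Gamma_f$, and $4i/3$ is the cusp of a copy of the Mandelbrot set \cite{R}. For $g$ in this copy, the small Julia set at the fixed point of $\Gamma_g$ can be any connected quadratic filled Julia set, including one with a Cremer point or an infinitely renormalizable one that is not locally connected. The gluing attaches it to a parabolic point and preserves its topology and dynamics.

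\subsection{Strategy of the proof}
As in \cite{WZ}, we construct rational maps $G_n$ which have the puzzle of the topological gluing $F$ up to depth $n$, and pass to a limit. The use of spare periodic rays, some of which are discarded in the limit, also comes from \cite{WZ}.

The new work has three parts. The Opening Lemma of \S3 inserts a parabolic sector at every preimage of the point $\beta$ of a tame polynomial. It is a form of Ha\"issinsky's parabolic surgery \cite{H1}, proved by a capacity estimate that allows critical orbits to accumulate at $\beta$ and allows $\beta$ to be parabolic already; compare \cite{PR} for quadratic polynomials. In \S4 we make $F$ holomorphic near its periodic small Julia sets. This is a version of the intertwining surgery of Epstein and Yampolsky \cite{EY}, which Ha\"issinsky \cite{H2} extended to some parabolic cases. In \S5 we obtain $G_n$ by a direct quasiconformal surgery which retains the small Julia sets. It replaces Thurston's theorem and the closing lemma of \cite{WZ}; see \cite{SW} for a different surgery used in tuning. The limit is taken in \S6, and the conjugacies are constructed in \S7.

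\setcounter{tocdepth}{1}
\tableofcontents

\section{Puzzle structure for the topological gluing}

\subsection{The topological gluing}
Form a sphere $S^2$ from $D_f^c=\hC\setminus D_f$ and $D_g^c$ by identifying $\gamma_f(\theta)$ with $\gamma_g(-\theta)$. Denote the common boundary by $\Gamma$, and the two points at infinity by $\infty_f,\infty_g$.

The components of $\hC\setminus L_f$ are the \emph{holes} of $f$. A hole has \emph{generation} $j$ if $f^j$ is the first iterate that maps it to $D_f$. This iterate is a homeomorphism of the closures. Choose homeomorphisms
$$\Lambda_f:\overline{D_f}\to D_g^c,\qquad\Lambda_g:\overline{D_g}\to D_f^c$$
equal to the identity on $\Gamma$; they will be specified in \S4. Put $F=\Lambda_f\circ f$ on the holes of $f$ of generation one and $F=f$ on the rest of $D_f^c$, and similarly on $D_g^c$. Then $F$ is a branched covering of degree $d=d_1+d_2-d_0$. Its critical points other than $\infty_f,\infty_g$ are called \emph{free}. They are the critical points of $f$ and $g$ in $\C^*$, and they lie in $L_f\cup L_g$.

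\subsection{Puzzle construction}
All but finitely many cycles in $\Gamma$ are repelling for $f$ and $g$, have trivial limbs on both sides, and avoid the critical orbits. Let $\Theta$ be the union of $10d$ such cycles, with distinct periods $\ge2$. Each $v\in\Theta$ is the landing point of one external ray of $f$ and one of $g$, both with the period of $v$.

Let $I$ be the union of these closed rays and of two closed disks about $\infty_f,\infty_g$ bounded by equipotentials. Put $I_n=F^{-n}(I)$. The iterated preimages of $\Theta$ are the \emph{vertices}, and the components of $S^2\setminus I_n$ are the \emph{pieces} of depth $n$.

A \emph{nest} $X$ is a decreasing sequence of pieces $Y_n(X)$, one of each depth. Its \emph{fiber} is the continuum $\bigcap\overline{Y_n(X)}$, which we also denote by $X$. Nests form a compact space on which $F$ acts. A nest is \emph{critical} if its fiber contains a critical point, and a \emph{critical cycle} is a periodic orbit of nests containing a critical nest. A closed piece of depth greater than $n$ which meets $I_n$ contains a vertex of $I_n$. So if a fiber contains no vertex, then $Y_{n'}\Subset Y_n$ for $n'$ large.

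The same notions are defined for $f$, using a set $I^f$ in which the part of $I$ in $D_g^c$ is replaced by internal rays and a B\"ottcher disk in $D_f$. They are defined likewise for $g$.

\begin{lema}\label{puz}
\begin{enumerate}
\item All pieces are Jordan domains.
\item A fiber of $F$ containing $x\in\Gamma$ lies in $\ell_f(x)\cup\ell_g(x)$, and a fiber of $f$ containing $x$ lies in $\ell_f(x)$. A fiber containing a vertex is a point.
\item If a fiber $X$ of $F$ meets $L_f$, then $X\cap L_f$ is a fiber of $f$.
\item If $x\in\Gamma\setminus\Theta$ has period $p$, its fiber for $f$ is $K_f(x)$, and its pieces satisfy $Y_{n+p}\Subset Y_n$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $C$ be the arc formed by the two closed rays at some $v\in\Theta$. Every lift of $C$ contains an external ray of $f$ or of $g$, and the lifts that meet $\Gamma$ contain one of each. So $F^{-1}(C)$ and $I_1$ are connected, and the pieces of depth $0$ and $1$ are disks. Deeper pieces are preimages of disks under proper maps between disks. Their boundaries are Jordan curves because free critical orbits avoid $I$. For $f$ and $g$, use the maximum principle.

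(2) Vertices are dense in $\Gamma$, and the rays through them separate $x$ from every other limb. The limbs at $\Theta$ are trivial, so the last assertion follows by pulling back.

(3) We have $I_n^f\cap L_f=I_n\cap L_f$. In a hole of generation $j\le n$, the set $I_n^f$ is a disk joined by arcs to finitely many boundary points. Pulling back the external rays of $g$ shows that $I_n$ contains a disk joined to the same points. Hence some homeomorphism $\hC\to S^2$, equal to the identity on $L_f$, maps $I^f_n$ into $I_n$. So $X\cap L_f$ lies in one fiber of $f$. That fiber is a vertex, or is a connected subset of $L_f$ avoiding every $I_n$. It therefore lies in $X$.

(4) The fiber lies in $K_f(x)$ by (2). Conversely $K_f(x)$ is connected and avoids every $I^f_n$. The arc $\overline{Y_p}\cap\Gamma$ is obtained from $\overline{Y_0}\cap\Gamma$ by contracting angles towards $x$. So $\overline{Y_p}$ contains no point of $\Theta$, and $Y_p\Subset Y_0$. Now pull back.
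\end{proof}

\subsection{Control of the puzzle size}
The next lemma is essentially known; compare \cite{RY}. We deduce it from the theorem of Qiu--Yin \cite{QY} and Kozlovski--van Strien \cite{KS}: \emph{the filled Julia set of a polynomial is a Cantor set if no component containing a critical point is periodic.}

\begin{lema}\label{shr}
Let $H$ be $f$, $g$, or a rational map with a puzzle of the above kind in which periodic vertices are repelling, free critical orbits avoid $I$, and fibers containing a vertex are points. Then a fiber $X$ which is not eventually mapped into a critical cycle is a point.
\end{lema}

\begin{proof}
We may assume that $X$ contains no vertex. We first show that the following condition suffices:
\begin{itemize}
\item[$(*)$] for some $m$, the degree of $H^n:Y_{m+n}(X)\to Y_m(H^nX)$ is bounded along a sequence $n\to\infty$.
\end{itemize}
Increase $m$ so that the pieces of depth $m$ at periodic vertices lie in small linearizing neighborhoods. Choose $l$ so that a closed piece of depth $m+l-1$ contains at most one vertex of $I_m$. As long as the sets $\overline{Y_{m+l}(H^{n+i}X)}$, $i=0,1,\dots$, contain vertices of $I_m$, these vertices form an orbit, which is periodic after $m$ steps. This cannot last forever. At the first $i$ for which it fails, $Y_{m+l}(H^{n+i}X)\Subset Y_m(H^{n+i}X)$, and the $i$ extra steps multiply the degree by at most $(\deg H)^m$. Pulling back these finitely many annuli gives infinitely many disjoint annuli of definite modulus around $X$. So $X$ is a point.

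Let $M$ be a minimal subset of $\omega(X)$ in the space of nests, and let $N_n$ be the union of its pieces of depth $n$. Take $m$ so large that all critical points in $N_m$ lie in fibers of $M$.

\emph{Case I. For some such $m$, the orbit of $X$ leaves $N_m$ infinitely often.} For $n>m$, let $j$ be its first entry time to $N_n$, and let $j'>j$ be the next time it is outside $N_m$. Then $j'-j>n-m$. Pull back $Y_m(H^{j'}X)$. At times in $[j,j')$ the pieces lie in $N_m$ and belong to no nest of $M$, so they are not critical. At times up to $j$ they lie in the pullbacks of $Y_n(H^jX)$, which are pairwise disjoint because $j$ is a first entry time. So $(*)$ holds.

\emph{Case II. $\omega(X)=M$.} If $M$ contains no critical nest, $(*)$ holds. Suppose that it contains one. If $M$ were finite, we could take $m$ so large that the nests of $H^{-1}(M)$ have distinct pieces of depth $m$. By induction, an orbit staying in $N_m$ would stay in every $N_n$, and $X$ would fall into a critical cycle. So $M$ is infinite, and it contains no eventually periodic nest.

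By compactness there is an $l$ with $Y_l\Subset Y_0$ for all nests of $M$. Choose a piece $V$ of a nest of $M$, of depth at least $m$, to which the nests of $M$ need more than $l$ steps to return. By minimality, only finitely many first return domains $V_i\Subset V$ meet $M$. The critical values of the return map $\bigcup V_i\to V$ lie in fibers of $M$, hence in $\bigcup V_i$. After shrinking $V$ slightly, the $V_i$ have disjoint closures, and the return map straightens to a polynomial \cite{LM}. The components of its filled Julia set are fibers. The critical ones fall into $M$, so they are not periodic. Hence all these fibers are points. Since $\omega(X)=M$, an iterate of $X$ is one of them.
\end{proof}

\subsection{Small Julia sets}
We shall use polynomial-like maps on finite unions of disks $U'\Subset U$, with one component of $U'$ in each component of $U$ and with non-escaping critical points. We recall two facts from \cite[Ch.~I]{DH}.
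\begin{itemize}
\item[(L)] Let $\Psi$ be a topological conjugacy between two such maps. Deform $\Psi$ on $\overline U\setminus U'$ through embeddings that avoid the filled Julia set and conjugate on $\partial U'$. The result extends, by lifting, to a conjugacy equal to $\Psi$ on the filled Julia set. Indeed, the lifted tracks of the deformation have bounded hyperbolic diameter in the complement of that set, so they shrink as they approach it.
\item[(R)] (Rickman's lemma.) If a homeomorphism is quasiconformal off a compact set $K$ and agrees on $K$ with a quasiconformal map, then it is quasiconformal, and the two maps have the same derivatives almost everywhere on $K$.
\end{itemize}

\begin{lema}\label{tame}
The pair $(P,\beta)$ is tame if $P$ has no irrationally indifferent cycle, or if $\deg P=2$.
\end{lema}

\begin{proof}
Kiwi \cite{K} proved that if a polynomial with connected Julia set has no irrationally indifferent cycle, then its periodic Julia points have trivial fibers: each is separated by a cut from every other point of the Julia set. Let $A$ be a bounded Fatou component; it is a Jordan domain \cite{RY}. If $\beta\notin\partial A$, finitely many cuts separate $\overline A$ from $\beta$. If $\beta\in\partial A$, use a geodesic of $A$ joining eventually periodic points close to $\beta$ on either side, together with rays landing at them. So (T1) holds.

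Let $P(z)=z^2+c$ have an irrationally indifferent cycle. Its other fixed point $\alpha$ is then repelling or irrationally indifferent. If $\alpha$ is repelling, the sector containing $\beta$ between rays at $-\alpha$ is mapped conformally onto the sector containing $\beta$ between rays at $\alpha$. After truncation by equipotentials the first is compactly contained in the second, and the Schwarz lemma gives (T1).

If $\alpha$ is irrationally indifferent, the Mother Hedgehog Theorem of Dudko and Lyubich \cite{DL} gives a compact set containing the critical point which $P$ maps homeomorphically onto itself. This set cannot contain both $\beta$ and $-\beta$. An orbit accumulating at $\beta$ also accumulates at $-\beta$, so (T2) holds.
\end{proof}

Cases (1) and (2) of the Main Theorem thus satisfy its hypothesis. So does case (3), since with one free critical point every small Julia set has degree at most two.

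\section{The Opening Lemma}

Let $P$ be a polynomial of degree $a\ge2$, with connected filled Julia set $K$ and Julia set $J$. Let the ray of angle $0$ land at $\beta$. Fix a small $\epsilon>0$ and write the logarithm of the B\"ottcher coordinate as $a^{-t}(1+i\epsilon s)$. Then $t\circ P=t-1$, and $s\circ P=s$ near the ray. Put $t=\infty$ on $K$, and
\begin{equation}\label{sec}
U=\{t>0\},\qquad W=\{0<t<\infty,\ |s|<1\},\qquad\hW=W\cup(\C\setminus U).
\end{equation}
The set $\hW$ is forward invariant.

\begin{opl}
Suppose that $(P,\beta)$ is tame. Let $\mu$ be a measurable Beltrami coefficient which vanishes on $K\cup\hW$, satisfies $P^*\mu=\mu$ outside $P^{-1}(\hW)$, and has dilatation $O(1+t)$ on $P^{-1}(\hW)\setminus\hW$. Let $\mu_n=\mu$ where the dilatation is at most $n$, and $\mu_n=0$ elsewhere. Let $h_n(z)=z+O(1/z)$ be the quasiconformal map with coefficient $\mu_n$. Then a subsequence of $(h_n)$ converges uniformly to a homeomorphism.
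\end{opl}

A \emph{$\mu_n$-metric} is the pullback by $h_n$ of a conformal metric, and its \emph{mass} is its total area. Where the dilatation is at most $Q$, the Euclidean metric is dominated by a $\mu_n$-metric whose mass is at most $Q$ times the Euclidean area. For $B'\subset B$, let $\cp_n(B',B)$ be the infimum of the masses of \emph{admissible} $\mu_n$-metrics, those giving length at least $1$ to curves from $B'$ to $\partial B$. Euclidean area is written $|\cdot|$. Constants in this section do not depend on $n$, or on the depth $k$ introduced below.

\subsection{Pullbacks of bounded degree}
If $\beta$ is repelling, let $w$ be the logarithm of a linearizing coordinate. If it is parabolic, its multiplier is $1$, and we let $w$ be a Fatou coordinate on the repelling petal containing the end of $W$. In both cases $P$ is a translation in $w$.

We choose a small Jordan domain $V$. In the repelling case it is a neighborhood of $\beta$. In the parabolic case it lies between two left half-planes in $w$. Under (T2) we choose it so that $V\setminus\{\beta\}$ contains no post-critical point.

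Under (T1), compactness gives arbitrarily small Jordan neighborhoods of $\beta$ bounded by parts of a cut and of an equipotential. In the repelling case let $V$ be one of them. In the parabolic case, take an arc of its boundary which crosses a horizontal strip containing $J$ and the basin of infinity in the coordinate $w$. Prolong it by two vertical half-lines, and let $V$ be the domain on the left.

Still under (T1), let $\mathcal G$ be the closure of the forward orbit of $\partial V\cup\hW$. Then $Z=\mathcal G\cap J$ is a finite set of eventually repelling or parabolic points, and the sets $P^j(\partial V)$ accumulate on $J$ only at periodic points as $j\to\infty$. This is clear for rays, equipotentials and the vertical half-lines. For a geodesic, pass to the Blaschke model of the basin. An end at a repelling point stays in a Stolz angle until it enters a fixed compact set. Compact sets, and ends at the parabolic point, converge uniformly to the Denjoy--Wolff point.

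In both cases let $V_k$ be the $k$-th pullback of $V$ by the inverse branch fixing $\beta$. Put
$$E_k=\bigcup_{j\ge0}P^{-j}(V_k),\qquad E_\infty=\bigcap_kE_k.$$
The sets $E_k$ decrease, and $E_\infty\subset J$. For an escaping point $z\notin\hW$, let $N(z)$ be its first entry time to $\hW$. Let $T_k$ be the set of such $z$ with $t(P^{N(z)}z)>k+k_1$, where $k_1$ is a large constant. Outside $T_k$ the dilatation of $\mu$ is $O(k)$.

\begin{lema}\label{deg}
There are $\delta_0>0$ and $D$ with the following property for all large $k$. If $z\in T_k$, or if $z\in E_\infty$ is not an iterated preimage of $\beta$, then one of the following holds.
\begin{itemize}
\item[(a)] For some $m\ge k$, the disk $B(P^mz,\delta_0)$ misses $\hW$, and its pullback to $z$ lies in $E_k$ and has degree at most $D$.
\item[(b)] $z\in T_k$, and the pullback of $V_k$ to $z$ by $P^{N(z)}$ has degree at most $D$.
\end{itemize}
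\end{lema}

\begin{proof}
Assume (T2). Pullbacks of $V$ branch only over $\beta$, and the local degrees of iterates at preimages of $\beta$ are bounded. This gives (b) on $T_k$. The other points $z$ pass through $V_k$ on their way from near $\beta$ to a fixed compact subset of $J\cap V\setminus\{\beta\}$. This gives (a).

Assume (T1). Let $\nu$ be the first entry time of $z$ to $V_k$, and put $N=N(z)$, or $N=\infty$ if $z\in J$. Fix $C_0>\#Z+1$ and a small $\eta>0$. Note that $P^{N-1}z$ is close to a preimage $\beta'\ne\beta$ of $\beta$ when $N<\infty$.

Suppose that $\nu+k+C_0<N$. Let $m\ge\nu+k$ be the first time at which the orbit is at distance at least $\eta$ from $Z$. From time $\nu+k$ until time $m$ it follows an orbit in $Z$, which is periodic after $\#Z$ steps. If $N<\infty$, then $m<N$ because $\beta'$ is not periodic. If $z\in J$, then $m<\infty$ because $z$ does not land on a cycle. So $P^mz$ is close to $J$ and far from $Z$, and $O_m=B(P^mz,\delta_0)$ misses $\mathcal G$ for a fixed $\delta_0$.

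Let $O_i\ni P^iz$ be the pullbacks of $O_m$. For $i\le\nu$ they miss $\partial V_k$. Thus $O_\nu\subset V_k$, and $O_i\cap V_k=\emptyset$ for $i<\nu$. Each critical point therefore lies in at most one $O_i$ with $i<\nu$. The next $k$ steps are univalent. So are all but $\#Z$ of the remaining steps if $\delta_0$ is small, since they take place in linearizing neighborhoods or repelling petals. This proves (a).

Suppose now that $\nu+k+C_0\ge N$, and let $O_i$ be the pullbacks of $O_N=V_k$. There is a constant $j_0$ such that $P^j(\partial V)$ misses $O_{N-1}$ for $j\ge j_0$. Let $j<N$ be a time at which $O_j$ meets $V_k$. Points of $V_k$ stay near $\beta$ for $k$ steps, so $j<N-k$. If $j<N-k-j_0$, then $O_j$ misses $\partial V_k$, so $O_j\subset V_k$ and $j\ge\nu\ge N-k-C_0$. Hence there are boundedly many such $j$. If a critical point $c$ lies in $O_i$ and has first entry time $e$ to $V_k$, then $i+e$ is one of these $j$ or equals $N$. So $c$ lies in boundedly many $O_i$, which proves (b).
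\end{proof}

\subsection{Capacity estimates}
We use the following consequence of the $5r$-covering lemma.
\begin{itemize}
\item[(C)] Let $B_i$ be disks of radii $r_i\le\ell/10$, let $0<c<1$, and let $\rho_i$ be admissible for $(cB_i,B_i)$. Suppose a metric dominates every $r_i\rho_i$, and dominates the Euclidean metric outside $\bigcup cB_i$. Then it gives each curve of diameter at least $\ell$ a length at least a fixed multiple of that diameter.
\end{itemize}
To see this, consider the $B_i$ for which $cB_i$ meets the curve, and choose disjoint ones whose fivefold enlargements cover the others. The curve has length at least $r_i$ in each chosen disk.

Fix $\delta>0$ much smaller than $\delta_0$, and put
$$A_n=1+\sup_{y\in\C}\cp_n\big(B(y,\delta),B(y,2\delta)\big)<\infty.$$

\begin{lema}\label{good}
There are $c,C>0$ such that, for large $k$, every $z\in T_k$ is the center of a disk $B$ with
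$$20B\subset E_k,\qquad\cp_n(cB,B)\le C(A_n+k).$$
The same holds, with bound $CA_n$, at every point satisfying \emph{(a)}.
\end{lema}

\begin{proof}
Under a proper map of degree at most $D$ between simply connected domains, the pullback to $z$ of a small hyperbolic disk about the image of $z$ has uniformly small hyperbolic diameter \cite{CJY}. By the Schwarz lemma it contains a hyperbolic disk of the same radius about $z$. So it suffices to find, in the target, a hyperbolically small pair of disks whose inner member contains a definite hyperbolic disk about the image of $z$, and to bound the capacity of its pullback.

In case (a) take $B(P^mz,\delta)\subset B(P^mz,2\delta)$. The map $P^m$ preserves $\mu_n$ on the pullback, so the capacity is at most $DA_n$.

In case (b), cover a compact fundamental domain for $J$ in the coordinate $w$ by finitely many disks of radius $\delta$ whose doubles miss $\hW$. Outside these disks and their translates, $\mu$ has bounded dilatation. By (C) there is a translation invariant $\mu_n$-metric $\rho$ giving length at least $c'\ell$ to curves of $w$-diameter $\ell\ge1/2$. It equals $|dw|$ on $W$. Its mass is at most a constant times the $w$-area, plus $CA_n$ for each fundamental domain. The pullback of $\rho$ by $P^{N(z)}$ is a $\mu_n$-metric except over $W$, where dominating it costs a factor $O(1+t)$ in mass.

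Let $y=P^{N(z)}z$, and fix a small $\epsilon_1>0$. If $\beta$ is repelling with multiplier $\lambda$, take the disks about $\beta$ of radii $\epsilon_1|\lambda|^{-k}$ and $2\epsilon_1|\lambda|^{-k}$ in the linearizing coordinate. For large $k_1$, the point $y$ is well inside the smaller one. Between the two circles $t\le k+O(1)$, so the capacity of the pullback is $O(A_n+k)$.

If $\beta$ is parabolic, take the $w$-disks about $y$ of radii $r$ and $2r$, where $r=\epsilon_1(t(y)-k)\ge1$. They meet $O(r)$ fundamental domains, and they meet $W$ in a set of area $O(r)$ on which $t=O(k+r)$. The metric $\rho/(c'r)$ gives the bound
$$Cr^{-2}\big(r^2+rA_n+r(k+r)\big)=O(A_n+k).\qedhere$$
\end{proof}

\subsection{Proof of the Opening Lemma}
Let $z\in E_\infty$ not be a preimage of $\beta$. The disks $B$ given by (a) shrink as $k\to\infty$, because $z\in J$ and $P^m(cB)$ is bounded. Each contains a disk of comparable size outside $J$, because $B(P^mz,\delta)$ does. So $z$ is not a density point of $J$. Hence $|E_\infty|=0$ and $|E_k|\to0$. In particular the radii in Lemma~\ref{good} tend to $0$ uniformly as $k\to\infty$.

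Let $B_0=B(z_0,r)$, and suppose that the disks of Lemma~\ref{good} centered in $2B_0$ have radii at most $r/10$. By the Besicovitch theorem, cover $T_k\cap2B_0$ by disks $cB_i$ with bounded overlap. Then $\sum r_i^2\le C|E_k\cap3B_0|$, and (C) gives
\begin{equation}\label{key}
\cp_n(B_0,2B_0)\le Ck+C(A_n+k)\frac{|E_k\cap3B_0|}{r^2}.
\end{equation}
Take $r=\delta$, and fix $k$ so large that the condition on the radii holds and $C|E_k|<\delta^2/2$. Then $A_n\le C'+A_n/2$. Thus $A_n$ is bounded.

We claim that every point $z_0$ is surrounded by disjoint nested annuli whose $\mu_n$-moduli are bounded below, uniformly in $n$, by the terms of a divergent series.
\begin{itemize}
\item If $z_0\notin E_k$ for some large $k$, the condition on the radii holds for every $r$, since $20B\subset E_k$. Apply \eqref{key} to dyadic annuli.
\item If $z_0\in E_\infty$ is not a preimage of $\beta$, use the disks given by (a).
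\item Otherwise $\beta$ is repelling and $z_0$ is one of its preimages. The annuli used in case (b) pull back to annuli around $z_0$ of modulus at least $c/k$. They are disjoint when $k$ runs through a suitable arithmetic progression.
\end{itemize}
By the Gr\"otzsch inequality $(h_n)$ is equicontinuous. Let $h$ be the uniform limit of a subsequence.

Suppose $h(z)=h(z')$ with $z\ne z'$. The circles about $h_n(z)$ with radii between $|h_n(z)-h_n(z')|$ and $1$ form a family whose modulus tends to infinity. Their preimages lie in a fixed disk and have diameter at least $\ell=|z-z'|$. But for fixed large $k$, the metric given by (C) has bounded mass on that disk and gives these curves a definite length. This is a contradiction, so $h$ is a homeomorphism. \qed

\section{Gluing the small Julia sets}

\subsection{Boundary interpolation}
Part (1) of the next lemma is a version of a theorem of MacGregor and Tepper \cite{MT}.

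\begin{lema}\label{int}
Let $a_1,\dots,a_q$, $q\ge2$, be distinct points of $\partial\D$.
\begin{enumerate}
\item If $b_1,\dots,b_q\in\partial\D$ are in the same cyclic order, there is a univalent map $\iota:\D\to\D$ which near each $a_j$ extends conformally, preserves the circle, and sends $a_j$ to $b_j$.
\item Let $u$ be a quasiconformal homeomorphism of $\D$ which is conformal near each $a_j$. Let $S\subset\D$ accumulate on $\partial\D$ only at the $a_j$, and non-tangentially. Then some quasiconformal map with the same boundary values as $u$ is conformal on $S$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Work in the upper half-plane, with $a$ and $b$ increasing real vectors. The slit map $z\mapsto c+\sqrt{(z-c)^2-2\tau}$, $\tau\ge0$, moves $a_i$ with initial velocity $1/(c-a_i)$. For $c=a_j\pm\varepsilon$ the velocity vector is $\pm e_j/\varepsilon+O(1)$. Fix a small $\varepsilon$. By Brouwer's theorem, compositions of these $2q$ maps move $a$ to every point of a neighborhood of $a$, whose size is locally uniform in $a$. Finitely many such steps along the segment $[a,b]$ give $\iota$.

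(2) Enlarge $S$ to a domain bounded by $q$ circular arcs meeting $\partial\D$ transversally at the $a_j$. Take $\iota$ from (1) with $b_j=u(a_j)$. The components of $\D\setminus\overline S$ and of $\D\setminus\iota(\overline S)$ are lenses with positive angles, hence quasidisks. On the boundary of each lens use $u$ on one side and $\iota$ on the other. This map is quasisymmetric on each side and bi-Lipschitz near the corners, so it extends quasiconformally.
\end{proof}

\subsection{The local surgery}

\begin{prop}\label{loc}
Under the hypothesis of the Main Theorem, $\Lambda_f$ and $\Lambda_g$ can be chosen with the following property. Each critical cycle of fibers of $F$ has a neighborhood with a complex structure in which $F$ is holomorphic. For each fiber $X$ of the cycle, this is the original structure on the interiors of $X\cap L_f$ and $X\cap L_g$.
\end{prop}

\begin{proof}
Suppose the cycle misses $\Gamma$ and meets, say, $L_f$. It then meets the boundary of no hole, and hence no closed hole. So $F=f$ near it, whatever $\Lambda_f$ and $\Lambda_g$ are.

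It remains to treat the finitely many cycles in $\Gamma$ along which $K_f(x)$ or $K_g(x)$ is not a point. They can be treated separately. Fix one, of period $p$. All sets below have one part for each point of the cycle, and we omit this index.

\smallskip
\emph{Step 1. Straightening.} Lemma~\ref{puz}(4), with a slight enlargement of deep pieces, gives a polynomial-like restriction $f:U_f'\to U_f$ around the sets $K_f(x)$, such that $\overline{D_f}$ crosses each fundamental annulus in one rectangle. Do the same for $g$, with $U_g\cap\Gamma=U_f\cap\Gamma$.

Straighten $f$ to a cycle $P$ of polynomials on $p$ planes. The image of the rectangles can be deformed, as in (L), to sectors about an invariant cycle of rays. Indeed, in logarithmic B\"ottcher coordinates $P$ is affine, and a fundamental arc determines a lift of $P^p$ whose fixed point is the angle of the ray. Call this angle $0$ in each plane. Define $(t,s)$, $U$ and $W$ as in \eqref{sec}, with $t$ scaled so that $t\circ P=t-1$. If $P^p$ has degree one, take $P(z)=2z$ and $t=-\log_2|z|$ instead.

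By (L) there is a topological conjugacy $\chi_f:U_f\to U$ from $f$ to $P$ which is conformal in the interior of $K_f(x)$ and maps $D_f\cap U_f$ onto $W$. Define $Q$ and $\chi_g$ in the same way, with $t\circ\chi_g=t\circ\chi_f$ on $\Gamma$. Put $A_P=U\setminus\overline W$ in the planes of $P$, and similarly $A_Q$. The neighborhood
$$\Pi=(U_f\setminus D_f)\cup(U_g\setminus D_g)\subset S^2$$
is now identified with $A_P$ and $A_Q$ sewn along the sides of the sectors, by the parameter $t$.

\smallskip
\emph{Step 2. Widening the wedges.} Take $\epsilon$ so small that the sector $\{|s|<4,\ t>-1\}$ is disjoint from its other preimages. The iterated preimage components of $W$ that are disjoint from $W$ are called \emph{wedges}. They correspond to parts of holes, and each is mapped conformally onto $W$ by an iterate.

Give the sector $W$ of $P$ a new conformal structure, denoted $W_P$, by the chart
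$$t+ims\quad\text{if $x$ is repelling for $g$},\qquad(1+t)e^{is}\quad\text{if $x$ is parabolic for $g$},$$
conjugated if necessary to preserve orientation. Here $m$ is a large constant. Thus $W_P$ is a half-strip of width $2m$ or a truncated Euclidean sector, and its sides are parametrized by $t$ at unit speed. Pull this structure back to all wedges, and keep the standard one elsewhere. Call the resulting coefficient $\mu$.

In the first case $\mu$ has dilatation $O(m)$ and is integrated by a quasiconformal map. In the second case $K_f(x)$ is tame. Either there are no wedges, or the Opening Lemma applies to $P^p$ in each plane. In all cases we get a homeomorphism $h$ which is conformal in the interior of the filled Julia set, and locally quasiconformal with coefficient $\mu$ in the basin of infinity. Use $h$ as a chart on $A_P$. Then $P$ is holomorphic outside the closed wedges of generation one, being there a limit of holomorphic maps $h_nPh_n^{-1}$. It maps each of these wedges conformally onto $W_P$. Do the same for $Q$.

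Let $\Sigma_P$ be $\{t>2/3\}$ with the closure of $\{|s|<3\}$ removed. If $\beta=\chi_f(x)$ is parabolic, remove also one closed petal for each attracting direction, of the form
$$\{|\operatorname{Im}w|\ge H\}\cup\{\operatorname{Re}w\ge H\},$$
where $H$ is large and $w$ is an attracting Fatou coordinate with $w\circ P=w+1$. Define a larger domain $\widetilde\Sigma_P$ in the same way with $1/3$, $2$, $H+1$ in place of $2/3$, $3$, $H$.

Both domains are simply connected and contain all wedges. They have one end at $\beta$ in the repelling case, and one more end than there are petals in the parabolic case. The quotient of an end of $\widetilde\Sigma_P$ by $P^p$ is a compact annulus with analytic boundary. So, for the chart $h$, the end is conformally a straight half-strip on which $P^p$ is a translation of length $p$. This defines its \emph{width}.

\smallskip
\emph{Step 3. Choice of $m$.} When $W_P$ is a half-strip, we need it to be wider than the end of $\widetilde\Sigma_Q$, and similarly with $P$ and $Q$ exchanged. If $x$ is parabolic for $f$, the structure on $A_Q$ does not depend on $m$, and any large $m$ will do. The same holds with $f$ and $g$ exchanged. If $x$ is repelling for both maps, it suffices to show that the width of the end of $\widetilde\Sigma_P$ is $o(m)$.

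Lift the wedges by the Poincar\'e function of $\beta$ and project them to the quotient torus. We obtain countably many conformal copies of $W$. They have disjoint collars, which are copies of $\{|s|<2,\ t>-1\}$. Let $u$ be the multiple of $\log|z|$, in the linearizing coordinate, that has period $p$. By the Dirichlet principle, the width is at most a constant times the $\mu$-energy on the torus of any function with the same periods as $u$.

Given $\eta>0$, choose finitely many copies of $W$ such that $u$ has standard energy less than $\eta$ on all the others together. On a half-strip, smooth functions vanishing near infinity are dense for the Dirichlet seminorm. So we can subtract from $u$ a smooth function, compactly supported in the collars of the chosen copies, after which the standard energy on all copies is less than $2\eta$. The $\mu$-energy is then at most $C_\eta+Cm\eta$. This proves the claim.

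\smallskip
\emph{Step 4. Filling the wedges.} We construct a quasiconformal homeomorphism $\Lambda_P:W_P\to A_Q$ which is the sewing map on the two sides and is conformal over $\Sigma_Q$.

Choose a simply connected polygonal domain in $W_P$, at positive distance from the boundary, whose ends are half-strips with the same widths and order as the ends of $\widetilde\Sigma_Q$. If $W_P$ is a half-strip, there is one end, and Step 3 makes this possible. If $W_P$ is a sector, give the ends distinct directions, with the first and last parallel to the two sides. By Lemma~\ref{int}(1), or by the Riemann mapping theorem when there is one end, there is a conformal embedding $\iota$ of $\widetilde\Sigma_Q$ in this domain that maps a tail of each end onto a tail of the corresponding end. By reflection, $\iota$ is there a Euclidean isometry up to an exponentially small error.

The set $A_Q\setminus\overline{\Sigma_Q}$ consists of a band along the boundary and of the petals. The set $W_P\setminus\iota(\overline{\Sigma_Q})$ consists of a band and of the regions between consecutive ends. Use the coordinates $(t,s)$ on the ends of the first band and Fatou coordinates on the petals. In their inner metrics, the bands are bi-Lipschitz to a strip and the other regions to a half-plane. The prescribed boundary maps are bi-Lipschitz, and on both edges of the band they change $t$ by a bounded amount. They therefore have bi-Lipschitz extensions. Together with $\iota^{-1}$ these define $\Lambda_P$. Define $\Lambda_Q:W_Q\to A_P$ in the same way.

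\smallskip
\emph{Step 5. The invariant structure.} Sew $A_P$ and $A_Q$ analytically along their sides. By Step 4 the result is quasiconformally equivalent to $W_Q$ and $W_P$ sewn isometrically. So its end at $x$ is a puncture, and $\Pi$ is a Riemann surface.

On $\Pi'=\{t>1\}$ let $R$ be $\Lambda_P\circ P$ and $\Lambda_Q\circ Q$ on the wedges of generation one, and $P$ and $Q$ elsewhere. Then $R:\Pi'\to\Pi$ is proper and quasiregular. Put $O=\Pi\setminus(\Sigma_P\cup\Sigma_Q)$. Up to a null set, $R$ is holomorphic outside $R^{-1}(O)\setminus O$, and $R(O\cap\Pi')\subset O$. Thus an orbit makes at most one non-holomorphic step. Pull back the structure of $O$ to the points that land in $O$, and keep the structure elsewhere. This gives an invariant structure of bounded dilatation, which we integrate. It is unchanged on the filled Julia sets of $P$ and $Q$, since these meet no wedge.

Put $\Lambda_f=\chi_g^{-1}\Lambda_P\chi_f$ on $\overline{D_f}\cap U_f$, and similarly for $\Lambda_g$. Then $F=R$ on $\Pi'$. For each $x$ in the cycle, let $N_x\subset\overline{D_f}$ be a disk slightly larger than the component of $\overline{D_f}\cap U_f$ at $x$, so that the components of $f^{-1}(N_x)$ meeting $U_f'$ lie in $U_f$. The limbs $\ell_g(x)$ lie in disjoint sectors between rays. We can therefore extend $\Lambda_f$ so that $\Lambda_f(N_x)\supset\ell_g(x)$. Extend $\Lambda_g$ likewise.

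It remains to see that the fiber $X$ of $F$ at $x$ lies in $\Pi'$. By Lemma~\ref{puz}, $X\cap L_f=K_f(x)$. Suppose $X$ meets a hole $D'$ of $f$ of generation $j\ge1$. Then it meets $\partial D'$, at a point of $K_f(x)$. Moreover $F^j(X\cap\overline{D'})\subset\ell_g(f^jx)$. So $X\cap\overline{D'}$ lies in a pullback of $N_{f^jx}$ that meets $K_f(x)$, and by induction on $j$ this pullback lies in $U_f$. The same holds for $g$. Hence all fibers of the cycle lie in $\Pi$. Being connected, they lie in $\Pi'$.
\end{proof}

\section{Finite depth approximation}

Fix $F$ as in Proposition~\ref{loc}. Let $\mathcal S$ be the finite set formed by the forward orbits of those critical nests which fall into critical cycles. Let $\KS$ be the union of their fibers, and $\Y_j$ the union of their pieces of depth $j$. These sets may be empty.

Let $\mathcal B$ be the set of points attracted to $\infty_f$ or $\infty_g$. Pulling back from the two basins of infinity gives $\mathcal B$ a complex structure. Off the iterated preimages of $\infty_f,\infty_g$ it has a hyperbolic metric for which $F$ is a local isometry.

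We fix a complex structure $\sigma$ on $S^2$ for which $F$ is holomorphic near $\KS\cup I$. Near $\KS$, use Proposition~\ref{loc} and pull back. On a thin hyperbolic neighborhood of $I\cap\mathcal B$, use the structure of $\mathcal B$. A point $v\in\Theta$ is topologically repelling, so a punctured neighborhood of it has a quotient torus. The structure is already given on two disjoint annuli in this torus. Extend it over the torus and lift; this makes $v$ a repelling point. Finally, shrink the neighborhoods and extend $\sigma$ arbitrarily.

\begin{prop}\label{app}
For all large $n$ there are a rational map $G_n$ of degree $d$ and a homeomorphism $\Phi_n:S^2\to\hC$ such that:
\begin{enumerate}
\item $\Phi_n\circ F=G_n\circ\Phi_n$ on $I_{n+1}\cup\Y_{n+1}$, and $G_n^{-1}(\Phi_n(I_n))=\Phi_n(I_{n+1})$;
\item $\Phi_n$ is conformal in the interior of $I_{n+1}$ for the structure of $\mathcal B$, and sends $\infty_f,\infty_g$ to $\infty,0$;
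\item $\Phi_n$ agrees on $\KS$ with a $\sigma$-quasiconformal homeomorphism whose $\bar\partial$-derivative vanishes almost everywhere on $\KS$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a piece of depth $n+1$ \emph{rigid} if it lies in $\Y_{n+1}$ or its closure meets $\Theta$, and \emph{flexible} otherwise. For large $n$, the map $F$ is $\sigma$-holomorphic near the closed rigid pieces. Near $I_{n+1}$ we also have the structure $\sigma'=(F^{n+1})^*\sigma$. It is invariant, and equals $\sigma$ near $I$.

\smallskip
\emph{Step 1. Smoothing.} There is an embedding $\kappa$ of a neighborhood of $I_{n+1}$, as close to the identity as we wish, such that:
\begin{itemize}
\item $\kappa$ is a diffeomorphism from $\sigma'$ to $\sigma$, conformal near each vertex of $I_{n+1}$;
\item $\kappa\circ F=F\circ\kappa$ near the boundaries of the rigid pieces.
\end{itemize}
We construct it near $I_0,I_1,\dots,I_{n+1}$ in turn, with neighborhoods and tolerances fixed in advance. Near $I_0$ take the identity. Suppose it is defined near $I_{j-1}$. Near the part of $I_j$ lying in a fixed small neighborhood of the closed rigid pieces, put $\kappa=F^{-1}\kappa F$, using the local inverse branch. This agrees with the earlier definition, and is conformal near the vertices. Extend it near the rest of $I_j$ by the relative smoothing theorem for surface homeomorphisms, choosing it conformal near the remaining new vertices.

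Extend $\kappa$ over the pieces outside $\Y_{n+1}$ by the Schoenflies theorem, and over $\Y_{n+1}\setminus\KS$ by lifting. As in (L), the identity on $\KS$ completes it to a homeomorphism of $S^2$, which commutes with $F$ on $\Y_{n+1}$.

Put $F_1=\kappa F\kappa^{-1}$ near $\kappa(I_{n+1})$, and $F_1=F$ on $\kappa(Y)$ for each rigid piece $Y$. For a flexible piece $Y$, extend $F_1$ to any quasiregular branched covering $\kappa(Y)\to\kappa(F(Y))$.

\smallskip
\emph{Step 2. Moving the dilatation into the basins.} Choose small numbers $\varepsilon_0>\varepsilon_1>\dots>\varepsilon_{n+1}>0$. Let $\Omega$ be the union, over $0\le j\le n+1$, of $I_j\cap\mathcal B$ and its hyperbolic $\varepsilon_j$-neighborhood in $\mathcal B$. Then $F(\Omega)\subset\Omega$, and $F_1=\kappa F\kappa^{-1}$ on $\kappa(\Omega)$. For $j\ge1$, the set $F^{-1}(\Omega)$ contains the $\varepsilon_{j-1}$-neighborhood of $I_j\cap\mathcal B$.

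Let $Y$ be flexible, so that $\overline Y\cap I_0=\emptyset$. Then $\Delta=\kappa(Y\setminus\overline\Omega)$ is a Jordan domain. Its subset $S=\kappa(Y\setminus F^{-1}(\Omega))$ accumulates on $\partial\Delta$ only at the vertices. Near a vertex, in a linearizing coordinate, $\Delta$ is a sector between two logarithmic spirals, and $S$ lies in a strictly smaller such sector. So $S$ is non-tangential.

The structures $F_1^*\sigma$ and $\sigma$ on $\Delta$ are quasiconformally related and agree near the vertices. Uniformize both and apply Lemma~\ref{int}(2). We get a quasiconformal map $e:\Delta\to\Delta$ which is the identity on $\partial\Delta$ and is conformal from $F_1^*\sigma$ to $\sigma$ on $S$. Put $F_2=F_1\circ e^{-1}$ on each such $\Delta$, and $F_2=F_1$ elsewhere.

\smallskip
\emph{Step 3. Straightening.} The quasiregular map $F_2$ is $\sigma$-holomorphic almost everywhere outside $F_2^{-1}(\kappa(\Omega))$. It maps $\kappa(\Omega)$ into itself, and there it preserves $\kappa_*\sigma'$, which has bounded dilatation. Pull this structure back to all points that land in $\kappa(\Omega)$, and keep $\sigma$ elsewhere, in particular on $\KS$. The result is invariant and has bounded dilatation. Let $h$ integrate it, normalized as in (2). Then $G_n=hF_2h^{-1}$ and $\Phi_n=h\kappa$ have the required properties.
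\end{proof}

\section{Compactness argument}

Scale so that $\Phi_n(z)=z+O(1)$ at $\infty_f$. The map $G_n$ has local degree $d_1$ at $\infty$ and $d_2$ at $0$. So it has $d_1-d_0$ zeros and $d_2-d_0$ poles in $\C^*$.

\begin{lema}\label{cpt}
Along a subsequence, $G_n$ converges uniformly to a rational map $G$ of degree $d$, and $\Phi_n$ converges uniformly on each $I_j$ to an embedding $\Phi$, with $G^{-1}(\Phi(I_j))=\Phi(I_{j+1})$. The resulting puzzle of $G$ satisfies the hypotheses of Lemma~\ref{shr}.
\end{lema}

\begin{proof}
\emph{Zeros and poles stay in a compact annulus.} Write $\Phi_n(w)\sim c_n/w$ at $\infty_g$. By the Koebe theorems, $c_n$ is bounded, and for a large fixed $R$ the following holds. The zeros and poles in $\C^*$ lie in $\{|c_n|/R<|z|<R\}$; we have $|G_n|\asymp1$ on the outer circle, and $|G_n|\asymp|c_n|$ on the inner one. By Jensen's formula, the mean of $\log|G_n|$ on $\{|z|=r\}$ has slope at least $d_2-(d_2-d_0)=d_0$ as a function of $\log r$. Hence
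$$\log(1/|c_n|)+O(1)\ge d_0\log(1/|c_n|).$$
Since $d_0\ge2$, the numbers $|c_n|$ are bounded below.

Pass to a subsequence along which the zeros and poles converge, and $\Phi_n$ converges to a univalent map on each of the two basins of infinity. Then $G_n$ converges to a rational map $G$ outside the finite set $\mathcal H$ of common limits of zeros and poles. The images of the two basins are the immediate basins of $\infty$ and $0$ for $G$, and they miss $\mathcal H$.

\smallskip
\emph{One cycle of rays is stable.} Periodic rays of these basins land at repelling or parabolic cycles, and rays of one basin landing on the same cycle have the same period \cite[\S18]{M}. Fewer than $5d$ cycles of $G$ are parabolic or meet the forward orbit of a critical point or of a point of $\mathcal H$. Since $\Theta$ has $10d$ distinct periods, it contains a cycle $\Theta'$ none of whose rays for $G$ lands on such a cycle. Rays landing at repelling cycles are stable under perturbation. So for $v\in\Theta'$, the arc $C_n$ formed by the two closed rays of $G_n$ converges uniformly to an arc $C$ formed by the corresponding rays of $G$.

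\smallskip
\emph{The set $\mathcal H$ is empty.} Let $z_0\in\mathcal H$ and $w_0=G(z_0)$. If $w_0\notin C$, put $B_n=\hC\setminus C_n$, and recall from the proof of Lemma~\ref{puz} that $G_n^{-1}(C_n)$ is connected. If $w_0\in C$, then $w_0$ lies in one of the two immediate basins. Let $B_n$ then be a small fixed disk about $w_0$; for large $n$ it contains at most one critical value of $G_n$.

In both cases the components of $G_n^{-1}(B_n)$ are simply connected, and $B_n$ omits $0$ or $\infty$. For large $n$, a small fixed circle about $z_0$ lies in one of these components. That component contains one side of the circle. But each side contains both a zero and a pole of $G_n$, a contradiction. So $\deg G=d$, and the convergence is uniform.

\smallskip
\emph{The puzzles converge.} The free critical points of $G_n$ lie in pieces of depth $n+1$. So those of $G$ are not attracted to $0$ or $\infty$, and their orbits miss the closed rays of $\Theta'$. By successive lifting, $\Phi_n$ converges to an embedding on the graph of each depth for the puzzle defined by $\Theta'$ alone. Thus $G$ and $F$ have the same $\Theta'$-puzzle, with the same degrees.

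Let $v\in\Theta\setminus\Theta'$. Its fiber in this puzzle of $F$ is $\{v\}$, by Lemma~\ref{puz}(2). So an iterate maps some piece about $v$ with degree one onto a piece containing its closure. The same is true for $G$. By the Schwarz lemma the corresponding fiber of $G$ is a repelling periodic point, at which the two rays land. It is not post-critical, since no critical nest of $F$ falls into the nest of $v$. Hence the preceding argument applies to all of $\Theta$.

Finally, the two pieces at a periodic vertex, with the ray segments between them, form a disk. At a suitable depth an iterate maps this disk with degree one onto a disk containing its closure, for $F$ and hence for $G$. By the Schwarz lemma, the fibers of $G$ containing a vertex are points.
\end{proof}

Write $Y^G$ and $X^G$ for the piece and the fiber of $G$ corresponding to $Y$ and $X$. Fix $m$ so large that the pieces of $\Y_m$ have disjoint closures, $F$ is holomorphic near them, and they contain no critical point and no point of $F^{-1}(\KS)$ outside $\KS$.

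For $j\ge m$, a \emph{side piece of level $j$} is a piece of depth $j+1$ in $\Y_j\setminus\Y_{j+1}$. It is mapped homeomorphically by $F^{j-m}$ onto a side piece of level $m$. As in (L), the diameters of side pieces tend to $0$ as the level tends to infinity, both for $F$ and for $G$.

\begin{lema}\label{chart}
There is an embedding $\Psi:\overline{\Y_m}\to\hC$ which conjugates $F$ to $G$ on $\Y_{m+1}$, maps each side piece $Y$ onto $Y^G$, agrees with $\Phi$ outside the side pieces and $\KS$, and is conformal in the interior of $\KS$.
\end{lema}

\begin{proof}
On the finitely many side pieces of level $m$, replace $\Phi_n$ by homeomorphisms with the same boundary values that converge uniformly to homeomorphisms. Lift them to the other side pieces. Since side pieces shrink, we get conjugacies $\Psi_n$ from $F$ to $G_n$, defined on $\overline{\Y_m}$ and equal to $\Phi_n$ on $\KS$. Away from $\KS$ they converge to a map $\Psi$ with the stated properties. We must extend $\Psi$ over $\KS$.

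Take a polynomial-like restriction $F:U'\to U$ around $\KS$, with smooth boundaries and $U\Subset\Y_{m+1}$. Approximate $\Psi$ on $\overline U\setminus U'$ by a diffeomorphism $\chi$ with $\chi\circ F=G\circ\chi$ on $\partial U'$. Since $G_n\to G$, there are diffeomorphisms $\chi_n$, converging to $\chi$ in $C^1$, which satisfy this relation with $G_n$. For large $n$ they are close to $\Psi_n$. By (L) they extend to conjugacies on $U$ which equal $\Phi_n$ on $\KS$ and have uniformly bounded dilatation off $\KS$.

By Proposition~\ref{app}(3) and (R), the $\chi_n$ are uniformly quasiconformal on $U$. A subsequence converges to a quasiconformal conjugacy from $F$ to $G$ which extends $\chi$ and is conformal in the interior of $\KS$. By (L) again, its values on $\KS$ extend $\Psi$ to a homeomorphism.
\end{proof}

\section{The Proof of the Main Theorem}

Lemma~\ref{cpt} defines $\Phi$ on $\bigcup I_j$, which is the union of $\mathcal B$ and the vertices. Every other point of $S^2$ lies in a unique fiber $X$. We extend $\Phi$ to $X$ as follows.
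\begin{itemize}
\item If $X$ never falls into $\mathcal S$, then $X^G$ is a point by Lemma~\ref{shr}. Send $X$ to this point.
\item If $X\in\mathcal S$, put $\Phi=\Psi$ on $X$.
\item If $X$ first falls into $\mathcal S$ at time $j\ge1$, then none of $X,\dots,F^{j-1}X$ is critical. So $F^j$ and $G^j$ are homeomorphisms on deep pieces about $X$ and $X^G$. Put $\Phi=G^{-j}\Psi F^j$ on $X$.
\end{itemize}
Then $\Phi\circ F=G\circ\Phi$, and $\Phi$ maps each closed piece into the corresponding closed piece.

\subsection{Continuity}
The map $\Phi$ is conformal on $\mathcal B$. It is continuous at the vertices and at fibers of the first kind, because the corresponding pieces of $G$ shrink to points. For $z\in\Y_j\setminus\Y_{j+1}$, either $\Phi(z)=\Psi(z)$, or both points lie in one closed side piece of $G$ of level $j$. These pieces shrink as $j\to\infty$, so $\Phi$ is continuous at $\KS$. Continuity at fibers of the third kind follows by lifting.

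\subsection{The realization of the geometric gluing}
By construction, $\Phi$ identifies two points only if they lie in one fiber $X$ that never falls into $\mathcal S$. By Lemma~\ref{puz}(3), the set $X\cap L_f$ is empty or is a fiber of $f$. It cannot fall into a critical cycle of $f$, for then $X$ would fall into a critical cycle of $F$. By Lemma~\ref{shr} it contains at most one point. The same holds for $X\cap L_g$. If both sets are non-empty, the connected set $X$ meets $\Gamma$, and the two points coincide.

Thus $\Phi$ is injective on $L_f\cup L_g$. Put $\phi=\Phi|_{L_f}$ and $\psi=\Phi|_{L_g}$. These embeddings conjugate $f$ and $g$ to $G$, and their images meet exactly along $\Phi(\Gamma)$, with the identification required in Definition~\ref{dg}.

Both maps are conformal on the basins of infinity. Any other component of the interior of $L_f$ or $L_g$ lies in one fiber, which falls into a critical cycle by Lemma~\ref{shr}. Conformality there follows from Proposition~\ref{loc}, Lemma~\ref{chart} and the conjugacy relation. So $G$ is a geometric gluing of $f$ and $g$. \qed

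\end{document}
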